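\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Pic{\operatorname{Pic}}
\def\Pol{\operatorname{Pol}}
\def\Spec{\operatorname{Spec}}
\def\L{\operatorname{L}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\let\theta=\vartheta
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Polytopal Picard groups and the one-point polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Gubeladze proved that the polytopal Picard group of a field is
trivial. In Section 2 we give a short elementary proof over infinite fields,
based on the homomorphisms to and from the algebra of a single lattice point.
It needs no structure theory of polytopal algebras and no algebraic geometry.
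In Section 3 the same idea proves the theorem over every commutative ring.
This covers the remaining fields and answers a question of Bruns and Gubeladze.
As a by-product, Section 4 determines all autoequivalences of the category of
polytopal algebras over an infinite field.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the category $\Pol(k)$ of polytopal algebras over a field
$k$, which Bruns and Gubeladze \cite{BG2} have studied as an enlargement of the
category of finite-dimensional vector spaces.

Let us recall its definition, allowing any commutative ring $R$ of
coefficients. For a lattice polytope $P\subset\RR^d$ put $\L_P=P\cap\ZZ^d$, and
let $S_P\subset\ZZ^{d+1}$ be the monoid generated by $\L_P\times\{1\}$. The
\emph{polytopal algebra} $R[P]$ is the monoid algebra $R[S_P]$, graded by the
last coordinate. Thus $\L_P$ is a basis of $R[P]_1$ and generates $R[P]$, and
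the ideal of relations is generated by differences of monomials of equal
degree. These algebras and their graded homomorphisms form $\Pol(R)$. The empty
polytope, which is admitted, gives $R$. A single point gives the polynomial
ring $T=R[t]$.

The \emph{polytopal Picard group} $\Pic^{\Pol}(R)$ consists of the isomorphism
classes of those autoequivalences of $\Pol(R)$ that preserve the algebraic
structure of the hom-sets and the action of the scalars on them. (Details are
given below.) The main theorem of \cite[Section 2]{BG2} says that
$\Pic^{\Pol}(k)=0$. It is proved there for algebraically closed fields, with
the adaptation to other fields left to the reader. For general rings the
triviality of the group is expected in \cite{BG2}, but left open.

The proof in \cite{BG2}, the only one we know of, trivializes an
autoequivalence on successively larger subcategories. It draws on the structure
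theorem for the automorphism groups of polytopal algebras \cite{BG1}, the
isomorphism theorem for monoid rings \cite{Gu}, Frobenius' theorem on linear
maps preserving singular matrices, the quadratic presentation of the algebras
of high multiples of a polytope \cite{BGT}, and an inspection of the polygons
with four lattice points.

None of this is needed in Section 2, where we use two observations instead.
First, $T$ is the only object, up to isomorphism, whose endomorphism monoid is
commutative and nontrivial. Second, over an infinite field a polytopal algebra
$A$ can be read off from the composition mapping
$$
\Hom(A,T)\times\Hom(T,A)\to\End(T)=k,
$$
regarded merely as a mapping of sets: $A$ is the algebra of functions on the
first factor that is generated by the second. An autoequivalence fixing the
scalars preserves this mapping, and the theorem follows. Section 3 treats
arbitrary rings, and Section 4 autoequivalences that move the scalars.

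The ingredients have precedents. The identification of $\Hom(A,T)$ with the
maximal spectrum of $A$ occurs in Step 4 of the proof in \cite{BG2}, where it
is applied to objects already known to be fixed by the functor. Our point is
that it can be applied to all objects at once, and that this makes the other
steps unnecessary. Controlling autoequivalences through one categorically
distinguished object is a classical method; see Freyd \cite{Fr}. The closest
model for Section 2 is the reduction theorem of universal algebraic geometry,
due to Berzins for commutative algebras and to Plotkin in general (see
\cite{MPP}), in the form given by Zhitomirski \cite{Zh} and by Plotkin and
Zhitomirski \cite[Theorem 2]{PZ}. There a natural transformation is defined by
the morphisms from one object and tested by the morphisms into another, and we
follow this pattern. Their theorem does not apply verbatim to the functor
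$A\mapsto A_1$, because a homomorphism that is bijective in degree $1$ need not
be invertible. We use no result from any of these papers.

All rings are commutative with $1$, and all functors are covariant. Between
polytopal algebras, `homomorphism' refers to a morphism of $\Pol(R)$. We say
`algebra map' when no compatibility with a grading is implied.

\section{Infinite fields}

We begin with the characterization of $T$. With a view to Section 3 it is
stated for rings.

\begin{lemma}\label{point}
Let $R\neq0$ be a ring. The monoid $\End(R[P])$ is commutative and has more
than one element if and only if $P$ is a point.
\end{lemma}

\begin{proof}
The monoid is trivial if $P$ is empty, and it is the multiplicative monoid of
$R$ if $P$ is a point. Otherwise $P$ has lattice points $x\neq y$. Sending all
of $\L_P$ to $x$ respects the relations of $R[P]$, and so defines an
endomorphism $e_x$. Define $e_y$ likewise. Then
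$e_x\circ e_y=e_x\neq e_y=e_y\circ e_x$.
\end{proof}

Now let $k$ be a field and $T=k[t]$. For a polytopal algebra $A$ and $\xi\in k$
we write $\xi_A$ for the endomorphism of $A$ that multiplies $A_1$ by $\xi$.
The group $k^*$ acts on $\Hom(A,B)$ by $f\mapsto f\circ\xi_A=\xi_B\circ f$. A
functor $F:\Pol(k)\to\Pol(k)$ is \emph{equivariant} if it commutes with these
actions, or, equivalently, if
$$
F(\xi_A)=\xi_{F(A)}\qquad\text{for all $A$ and all $\xi\in k^*$.}
$$
This property passes to isomorphic functors.

For algebraically closed $k$ the set $\Hom(A,B)$ is Zariski closed in the space
of linear maps $A_1\to B_1$. In this case $\Pic^{\Pol}(k)$ is defined as the
group of isomorphism classes of equivariant autoequivalences that also respect
these variety structures. We will not need the last condition.

\begin{theorem}\label{field}
Let $k$ be an infinite field. Then every fully faithful equivariant functor
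$F:\Pol(k)\to\Pol(k)$ is isomorphic to the identity. In particular,
$\Pic^{\Pol}(k)=0$ if $k$ is algebraically closed.
\end{theorem}

\begin{proof}
\emph{Step 1.} The monoids $\End(T)$ and $\End(F(T))$ are isomorphic, so
$F(T)\cong T$ by Lemma \ref{point}. Replacing $F$ by an isomorphic functor we
may assume $F(T)=T$. Identify $k$ with $\End(T)$ by $\xi\mapsto\xi_T$. The
functor $F$ permutes this set. It fixes each element of $k^*$ by equivariance,
and hence also $0$. Thus
\begin{equation}\label{scalars}
F(u)=u\qquad\text{for all }u\in\End(T)=k.
\end{equation}

\medskip
\noindent\emph{Step 2.} For $A=k[P]$, $P\subset\RR^d$, put $X_A=\Hom(A,T)$, and
let $k^{X_A}$ be the algebra of all functions $X_A\to k$. We claim that the
$k$-algebra map
$$
A\to k^{X_A},\quad a\mapsto\hat a,\qquad\text{where}\quad
\hat a(\phi)=\phi(a)|_{t=1},
$$
is injective. Indeed, the elements of $A\subset k[\ZZ^{d+1}]$ are Laurent
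polynomials. Each $z\in(k^*)^{d+1}$ yields an element $\phi_z\in X_A$, given on
$A_i$ by $\phi_z(a)=a(z)t^i$, and $\hat a(\phi_z)=a(z)$ for all $a\in A$. Since
$k$ is infinite, only the zero Laurent polynomial vanishes at every $z$. We may
therefore regard $A$ as the subalgebra of $k^{X_A}$ generated by $A_1$.

We also identify $a\in A_1$ with the homomorphism $T\to A$, $t\mapsto a$. Then
$A_1=\Hom(T,A)$, and for $a\in A_1$, $\phi\in X_A$ and $f\in\Hom(A,B)$ we have
\begin{equation}\label{composition}
\hat a(\phi)=\phi\circ a,\qquad f(a)=f\circ a.
\end{equation}

\medskip
\noindent\emph{Step 3.} Since $F$ is fully faithful and fixes $T$, it induces
bijections
$$
X_A\to X_{F(A)}\qquad\text{and}\qquad A_1\to F(A)_1.
$$
Transport of functions along the first bijection is an isomorphism of
$k$-algebras $k^{X_A}\to k^{X_{F(A)}}$. On $A_1$ it agrees with the second
bijection. In fact, by \eqref{scalars} and \eqref{composition},
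$$
\widehat{F(a)}\bigl(F(\phi)\bigr)=F(\phi)\circ F(a)=F(\phi\circ a)
=\phi\circ a=\hat a(\phi)
$$
for all $a\in A_1$ and $\phi\in X_A$. So this isomorphism maps $A_1$ onto
$F(A)_1$. As $A$ and $F(A)$ are generated in degree $1$, it restricts to a
graded isomorphism
$$
\sigma_A:A\to F(A),\qquad \sigma_A(a)=F(a)\quad\text{for }a\in A_1.
$$
Finally, for $f\in\Hom(A,B)$ and $a\in A_1$ we get from \eqref{composition}
$$
\sigma_B\bigl(f(a)\bigr)=F(f\circ a)=F(f)\circ F(a)
=F(f)\bigl(\sigma_A(a)\bigr).
$$
Hence $\sigma_B\circ f=F(f)\circ\sigma_A$, and the $\sigma_A$ form an
isomorphism from the identity functor to $F$.
\end{proof}

\section{Arbitrary rings}

Over a general ring $R$, and in particular over a field that is not
algebraically closed, the group $\Pic^{\Pol}(R)$ is defined in
\cite[Section 2]{BG2} by enriching $\Pol(R)$ over affine $R$-schemes. We first
spell out this definition. All tensor products are taken over $R$.

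Let $A=R[P]$ and $B=R[Q]$. Choose indeterminates $X_{xy}$ for $x\in\L_P$,
$y\in\L_Q$. In each binomial relation of $A$ substitute $\sum_yX_{xy}\otimes y$
for every generator $x$, and expand the result in the basis $S_Q$ of $B$. The
\emph{hom-ring} $H(A,B)$ is the quotient of the polynomial ring $R[X_{xy}]$ by
the ideal of all coefficients obtained in this way, and $\Spec H(A,B)$ is the
\emph{hom-scheme}. By construction, for every $R$-algebra $S$ the homomorphisms
$f:S\otimes A\to S\otimes B$ in $\Pol(S)$ correspond bijectively to the
$R$-algebra maps $f^\sharp:H(A,B)\to S$, by the rule
\begin{equation}\label{points}
f(1\otimes x)=\sum_y f^\sharp(X_{xy})\otimes y.
\end{equation}
Composition is matrix multiplication, and so it is described by the algebra
maps
$$
c_{A,B,C}:H(A,C)\to H(A,B)\otimes H(B,C),\qquad
X_{xz}\mapsto\sum_yX_{xy}\otimes X_{yz}.
$$
The ring $H(A,B)$ is graded by $\deg X_{xy}=1$. The multiplicative group acts
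through the coaction $H(A,B)\to H(A,B)[Z,Z^{-1}]$ that multiplies the elements
of degree $i$ by $Z^i$. An algebra map between hom-rings is therefore
equivariant exactly when it is graded.

The group $\Pic^{\Pol}(R)$ is formed by the isomorphism classes of equivariant
autoequivalences of this enriched category. Such an autoequivalence $F$ is
given by a mapping on the objects and by graded $R$-algebra isomorphisms
$$
F^*_{A,B}:H(F(A),F(B))\to H(A,B)
$$
that are compatible with composition and identities. It acts on the
homomorphisms over any $S$ by $F(f)^\sharp=f^\sharp\circ F^*_{A,B}$. It is
isomorphic to the identity if there are isomorphisms $\tau_A:F(A)\to A$ in
$\Pol(R)$ such that
\begin{equation}\label{natural}
f\circ(1_S\otimes\tau_A)=(1_S\otimes\tau_B)\circ F(f)
\end{equation}
for all $R$-algebras $S$ and all homomorphisms $f:S\otimes A\to S\otimes B$.

In this setting the algebra of functions on $\Hom(A,T)$ is part of the data,
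which makes the argument even more direct.

\begin{theorem}\label{ring}
$\Pic^{\Pol}(R)=0$ for every ring $R$.
\end{theorem}

\begin{proof}
There is nothing to prove for $R=0$. Let $R\neq0$ and $[F]\in\Pic^{\Pol}(R)$.

\medskip
\noindent\emph{Step 1.} Taking $S=R$ we see that $\End(T)\cong\End(F(T))$ as
monoids. By Lemma \ref{point}, $F(T)$ is the algebra of a single point.
Identifying this point with $t$ changes no matrix, so we may assume $F(T)=T$.

\medskip
\noindent\emph{Step 2.} The substitution $x\mapsto X_{xt}\otimes t$ turns a
binomial relation $g(x)$ of $A$ of degree $i$ into $g(X_{xt})\otimes t^i$. So
$H(A,T)$ has the same presentation as $A$, and $X_{xt}\mapsto x$ identifies the
two as graded $R$-algebras. Hence
$$
\tau_A=F^*_{A,T}:F(A)\to A
$$
is an isomorphism in $\Pol(R)$.

\medskip
\noindent\emph{Step 3.} Under these identifications $c_{A,B,T}$ becomes the map
$A\to H(A,B)\otimes B$, $x\mapsto\sum_yX_{xy}\otimes y$. The compatibility of
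$F$ with composition gives the commutative square
$$
\begin{CD}
F(A)@>{c_{F(A),F(B),T}}>>H(F(A),F(B))\otimes F(B)\\
@V{\tau_A}VV@VV{F^*_{A,B}\otimes\tau_B}V\\
A@>>{c_{A,B,T}}>H(A,B)\otimes B.
\end{CD}
$$
Given $f:S\otimes A\to S\otimes B$, compose both paths with
$f^\sharp\otimes1_B$. By \eqref{points}, applied to $f$ and to $F(f)$, the path
through $A$ then sends $a\in F(A)$ to $f(1\otimes\tau_A(a))$, and the other
path sends it to $(1_S\otimes\tau_B)\bigl(F(f)(1\otimes a)\bigr)$. This proves
\eqref{natural}.
\end{proof}

\section{Non-equivariant autoequivalences}

We return to an infinite field $k$ and to $\Pol(k)$ as an ordinary category.
The equations defining the hom-sets have integer coefficients. Therefore every
field automorphism $\theta\in\Aut(k)$ gives an autoequivalence $F_\theta$,
which fixes the objects and applies $\theta$ to the matrix entries of the
homomorphisms. The proof of Theorem \ref{field} shows, with a small addition,
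that there are no others.

\begin{corollary}
For an infinite field $k$ the assignment $\theta\mapsto[F_\theta]$ is an
isomorphism from $\Aut(k)$ onto the group of isomorphism classes of all
autoequivalences of $\Pol(k)$.
\end{corollary}

\begin{proof}
The assignment is clearly a group homomorphism. It is injective: $F_\theta$
acts as $\theta$ on $\End(T)=k$, whereas a functor that fixes $T$ and is
isomorphic to the identity acts on this commutative monoid by conjugation,
hence trivially.

Let $F$ be any autoequivalence. By Lemma \ref{point} we may assume $F(T)=T$, so
that $F$ induces an automorphism $\theta$ of the multiplicative monoid
$\End(T)=k$. In particular $\theta(0)=0$ and $\theta(1)=1$. The algebra
$A=k[x,y]$ of the unit segment, together with $x,y\in\Hom(T,A)$, is a coproduct
of two copies of $T$. Equivalences preserve coproducts, so $F(x)$ and $F(y)$
form a basis of $F(A)_1$. Write $F(x+y)=\alpha F(x)+\beta F(y)$ with
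$\alpha,\beta\in k$. For $\xi,\eta\in k$ apply $F(\phi)$ to this equation,
where $\phi:A\to T$ is given by $\phi(x)=\xi t$, $\phi(y)=\eta t$. We obtain
$$
\theta(\xi+\eta)=\alpha\theta(\xi)+\beta\theta(\eta).
$$
The choices $(\xi,\eta)=(1,0)$ and $(0,1)$ give $\alpha=\beta=1$, and so
$\theta\in\Aut(k)$. Now $F_{\theta^{-1}}\circ F$ is fully faithful, fixes $T$
and satisfies \eqref{scalars}. Nothing else is used in Steps 2 and 3 of the
proof of Theorem \ref{field}. Hence this functor is isomorphic to the identity,
and $F\cong F_\theta$.
\end{proof}

\end{document}
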